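\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
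\newcommand{\hX}{\hat X}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\let\ges\geqslant
\let\les\leqslant
\let\sm\setminus

\begin{document}

\title[The G2 and G3 properties]{A direct proof of the G2 and G3 properties\\
for partially ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halic proved that a connected local complete intersection in a smooth projective variety is G2 when its normal bundle is partially ample, and G3 when it is itself partially ample. We give a short proof of both facts from textbook results. Totaro's uniform vanishing theorem is replaced by the global generation of a single Frobenius direct image. One dimension count then bounds the field of formal rational functions.

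We also treat the two applications included in Halic's theorem. The one about diagonals of almost homogeneous varieties holds without its hypothesis on Cartan subgroups. The one about movable subvarieties needs an irreducibility hypothesis which is missing from the original statement, as we show by a counterexample.
\end{abstract}

\maketitle

\section*{Introduction}

Hironaka and Matsumura \cite{HM} proposed to measure the positivity of a subvariety $Y\subset X$ by comparing the rational functions on $X$ with the formal rational functions along $Y$. The subvariety is called G2 if the extension between these fields is finite, and G3 if it is trivial. Hartshorne \cite{Har68} obtained the G2 property for connected local complete intersections with ample normal bundle. B\u{a}descu-Schneider \cite{BS} extended it to globally generated, partially ample normal bundles, and Ottem \cite{Ott} showed that smooth ample subvarieties are G3.

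In \cite{Hal15}, Halic generalized these results to the cohomological partial ampleness of Arapura and Totaro \cite{Ara,Tot}. The purpose of this note is to give a simpler proof of his main theorem, in the following form.

\begin{maintheorem}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic zero, and $Y\subset X$ a local complete intersection subscheme of positive dimension, with normal bundle $\cN$.
\begin{enumerate}[leftmargin=5ex]
\item[\rm(i)] {\rm(cf.~\ref{thm:fin}, \ref{thm:G2})}
If $\cN$ is $q$-ample, then $H^t(X\sm Y,\cG)$ is finite dimensional for all coherent $\cG$ and $t\ges\codim Y+q$. If $Y$ is connected and $\cN$ is $(\dim Y-1)$-ample, then $Y$ is G2.
\item[\rm(ii)] {\rm(cf.~\ref{thm:G3})}
The subscheme $Y$ is G3 whenever it is $(\dim Y-1)$-ample. Moreover:
\begin{enumerate}
\item[\rm(a)] {\rm(cf.~\ref{thm:mov})}
Let $X$ be rationally connected, $Y$ integral, and $\cN^\vee$ not pseudo-effective. Suppose that $Y$ moves in a flat family $\cY$ of subvarieties which meet all the divisors of $X$, and that $\cY\to X$ is dominant with irreducible general fibre. Then $Y$ is G3.
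\item[\rm(b)] {\rm(cf.~\ref{cor:diag})}
If a linear algebraic group acts on $X$ with an open orbit whose complement has codimension at least two, then the diagonal is G3 in $X\times X$.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

The statement differs from \cite{Hal15} in two places. In (b), the stabilizers are no longer required to contain a Cartan subgroup. Item (a) is phrased there for `sufficiently general' movable subvarieties. Its precise version, \cite[Theorem 8.3]{Hal15}, does not ask that the general fibre of $\cY\to X$ be irreducible. \emph{Without this condition the assertion is false} (cf.~\ref{prop:counter}). The condition does appear in Halic's later work \cite[Theorem 3.1]{Hal26}.

The existing proof of the G2 property \cite{Hal15,Hal19} rests on two theorems of Totaro: the uniform vanishing for $q$-ample line bundles and the sub-additivity of the regularity. Both depend on a Koszul resolution of the diagonal, and the first also on reduction modulo $p$. The resulting estimate is fed into Hartshorne's lemmas on graded rings, which give first the transcendence degree and then the finite generation. The finite dimensionality is deduced from formal duality, and the G3 property from a theorem of Speiser. The recent article \cite{Hal26} relies on the same route.

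None of these results is used below. The argument has three steps.
\begin{itemize}[leftmargin=5ex]
\item[--] On the exceptional divisor of the blow-up of $Y$, the hypothesis concerns only the top cohomology, which is right exact. So one surjection onto a Frobenius direct image does the work of the resolution of the diagonal (cf.~\ref{lm:frob}).
\item[--] For $A$ ample on $X$ and any formal line bundle $\cL$, it follows that $h^0(\cL\otimes A^b)\les Cb^{\dim X}$ for $b\gg0$, with $C$ \emph{independent of $\cL$}. This bounds the degree of the field extension directly (cf.~\ref{prop:count}, \ref{thm:G2}).
\item[--] If $Y$ is partially ample, the formal sections of $A^b$ are algebraic. After multiplication by a denominator, every formal rational function is such a section (cf.~\ref{thm:G3}).
\end{itemize}
The inputs are Serre's vanishing and duality theorems, semi-continuity, Mumford's regularity lemma, and the factoriality of regular local rings. The further classical facts needed for (a) and (b) are recalled where they are used.

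The ideas involved have a history. Lemma~\ref{lm:frob} is a form of Nakayama's non-vanishing theorem \cite[Ch.~V]{Nak}; apart from the explicit twist, it is also contained in \cite[Theorems 6.3, 9.1]{Tot}. Reduction modulo $p$ was applied to partial ampleness in \cite{Ara,Tot}. The regularity of Frobenius direct images is exploited by Keeler \cite{Kee} and, for pseudo-effective divisors, by Cascini-Hacon-Musta\c{t}\u{a}-Schwede \cite{CHMS}. Bounding function fields by counting sections is the method of Siegel and Andreotti \cite{Sie,And}; see \cite{Har68,Chen,BC} for formal versions. Our contribution is to combine them in a way which makes the general theory unnecessary.

After the preliminaries, Part~I proves statement (i). Part~II proves statement (ii) and ends with the counterexample.

\section{Preliminary facts}

\begin{notation}\label{not}
The ground field $\kk$ is algebraically closed, of characteristic zero. Varieties are reduced and irreducible, and $X$ is a smooth projective variety of dimension $n$. We fix an ample line bundle $A$ on it. Pull-backs of line bundles are denoted by the same letter.

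Let $Y\subset X$ be a local complete intersection (\emph{lci}) closed subscheme of codimension $\nu$, with $0<\nu<n$; it may be reducible or non-reduced. Its ideal is $\cI$ and its normal bundle is $\cN$, so $\cI^a/\cI^{a+1}=\Sym^a\cN^\vee$. Let $\pi:\tX\to X$ be the blow-up of $\cI$, with exceptional divisor $E$. Then
\[
E=\Proj(\Sym^\bullet\cN^\vee),\qquad M:=\cO_E(-E)=\cO_E(1).
\]
As a projective bundle over $Y$, the scheme $E$ is Gorenstein of pure dimension $n-1$. It is a Cartier divisor with smooth complement, so $\tX$ is Cohen-Macaulay.
\end{notation}

\subsection{Formal rational functions}
Let $\hX$ be the formal completion of $X$ along $Y$, and $\cK$ the sheaf of total rings of fractions of $\cO_{\hX}$. If $Y$ is connected, then $K(\hX):=H^0(\hX,\cK)$ is a field containing $K(X)$ (cf.~\cite[\S1]{HM}). One says that $Y$ is \emph{G2} if $[K(\hX):K(X)]$ is finite, and \emph{G3} if $K(\hX)=K(X)$.

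The local rings of $\hX$ are regular, hence factorial. This has two consequences, for which the lci condition is not needed.
\begin{enumerate}[leftmargin=7ex]
\item[(F1)] A section of $\cK$ which is locally integral over $\cO_{\hX}$ is a section of $\cO_{\hX}$.
\item[(F2)] Any $f_1,\dots,f_r\in K(\hX)$ are global sections of one invertible subsheaf $\cL\subset\cK$.
\end{enumerate}
For (F2), let $\cJ\subset\cO_{\hX}$ be the ideal of common denominators of the $f_i$. If locally $f_i=g_i/h$, then $\cJ$ is the kernel of $(g_i):\cO_{\hX}\to(\cO_{\hX}/h)^{\oplus r}$, so it is coherent. Its stalks are non-zero and principal, by factoriality. Take $\cL=\cJ^{-1}$.

\subsection{Partial ampleness}

\begin{definition}[cf.~\cite{Ara,Tot}, {\cite[Definition 5.1]{Hal15}}]
A vector bundle $\cE$ on a projective scheme is \emph{$q$-ample} if every coherent sheaf $\cG$ satisfies
\[
H^t(\cG\otimes\Sym^a\cE)=0\quad\text{for }t>q\text{ and }a\gg0.
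\]
The subscheme $Y\subset X$ is \emph{$q$-ample} if the line bundle $\cO_{\tX}(E)$ is $(q+\nu-1)$-ample.
\end{definition}

It suffices to test the vanishing on line bundles $\cG$. Indeed, any coherent sheaf is a quotient of a finite sum of line bundles, and one concludes by descending induction on $t$.

\begin{lemma}\label{lm:NE}
If $\cN$ is $q$-ample, then $M^{-1}$ is $(q+\nu-1)$-ample on $E$.
\end{lemma}

\begin{proof}
Let $B$ be a line bundle on $Y$. For $a\ges\nu$, the cohomology of projective bundles \cite[Ex.~III.8.4]{Har77} gives, in characteristic zero,
\[
H^t(E,B\otimes M^{-a})=H^{t-\nu+1}(Y,B\otimes\det\cN\otimes\Sym^{a-\nu}\cN).
\]
This vanishes for $t\ges q+\nu$ and $a\gg0$. Over each connected component of $Y$, all the line bundles on $E$ have the form $B\otimes M^j$.
\end{proof}

The G2 property will be deduced from the single condition
\begin{equation}\label{eq:star}\tag{$*$}
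H^{n-1}(E,\cG\otimes M^{-a})=0\quad\text{for every coherent sheaf $\cG$ on $E$ and }a\gg0.
\end{equation}

\begin{remark}\label{rmk:star}
Condition \eqref{eq:star} is satisfied in each of the following cases.
\begin{enumerate}[leftmargin=5ex]
\item[(i)] $\cN$ is $(\dim Y-1)$-ample. This is the previous lemma.
\item[(ii)] $Y$ is $(\dim Y-1)$-ample. By definition, $\cO_{\tX}(E)$ is then $(n-2)$-ample, and we regard $\cG$ as a sheaf on $\tX$.
\item[(iii)] $Y$ is integral and $\cN^\vee$ is not pseudo-effective, meaning that $M$ is not. For any line bundle $B$ on $E$, we have $H^0(B\otimes M^a)=0$ for $a\gg0$, since otherwise $M$ would be a limit of effective classes. Now apply Serre duality.
\end{enumerate}
\end{remark}

\section*{\textbf{Part I:\quad Subvarieties with partially ample normal bundle}}

\section{Finite dimensionality}

We compute the cohomology of the complement as a direct limit on the blow-up, as in \cite[\S5]{Ott}.

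\begin{theorem}[cf.~{\cite[Corollary 2.2]{Hal15}}]\label{thm:fin}
Suppose $\cN$ is $q$-ample. For any coherent sheaf $\cG$ on $X\sm Y$ and $t\ges\nu+q$, the space $H^t(X\sm Y,\cG)$ is finite dimensional.
\end{theorem}

\begin{proof}
The inclusion $j:X\sm Y=\tX\sm E\to\tX$ is affine. Choose a coherent subsheaf $\tilde\cG\subset j_*\cG$ which extends $\cG$. Then $j_*\cG$ is the increasing union of the sheaves $\tilde\cG(aE)$, so
\[
H^t(X\sm Y,\cG)=\varinjlim_a H^t(\tX,\tilde\cG(aE)).
\]
The successive quotients of these sheaves are $\tilde\cG|_E\otimes M^{-a}$. By Lemma~\ref{lm:NE}, their $H^t$ vanishes for $a\gg0$. Hence the maps of the direct system are eventually surjective.
\end{proof}

\section{The G2 property}

We use Mumford's lemma \cite[Theorem 1.8.5]{Laz} in the following form. Let $H$ be very ample on a projective scheme over a field, and $\cG$ a coherent sheaf with $H^i(\cG\otimes H^{-i})=0$ for all $i>0$. Then $\cG$ is globally generated.

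\begin{lemma}\label{lm:frob}
Let $Z$ be a projective variety of dimension $m\ges1$, and $H,L$ line bundles on it, with $H$ very ample. If $H^m(Z,L^{-1}\otimes H^{-m-1})=0$, then $H^0(Z,L^a)=0$ for all $a\ges1$.
\end{lemma}

\begin{proof}
Suppose $L^a$ has a non-zero section $s$. By duality and Serre's theorem, a sufficiently negative power $B$ of $H$ satisfies
\begin{equation}\label{eq:nonv}
H^m(Z,B\otimes L^{-r})\neq0
\end{equation}
for $0\les r<a$. The map $s:B\otimes L^{-r-a}\to B\otimes L^{-r}$ is injective and its cokernel is supported in dimension less than $m$, so it is surjective on $H^m$. Thus \eqref{eq:nonv} holds for all $r\ges0$.

Spread out $Z,H,L,B$ to a flat projective family over a finitely generated $\mathbb Z$-subalgebra of $\kk$, with $H$ relatively very ample. By upper semi-continuity, \eqref{eq:nonv} holds on every fibre, for every $r$, while the vanishing in the hypothesis holds over a dense open set. We replace $Z$ by the fibre over a closed point of this set. It is an $m$-dimensional projective scheme over a finite field $\mathbb F$.

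Let $r$ be a large power of $|\mathbb F|$, and $F:Z\to Z$ the Frobenius morphism which raises functions to the power $r$. It is finite, and $F^*$ raises line bundles to the power $r$. The projection formula and Serre vanishing give
\[
H^i(F_*B\otimes H^{m+1-i})=H^i(B\otimes H^{r(m+1-i)})=0,\qquad 1\les i\les m.
\]
By Mumford's lemma, $F_*B$ is a quotient of a sum of copies of $H^{-m-1}$. We tensor by $L^{-1}$ and apply the right exact functor $H^m$. The hypothesis yields
\[
0=H^m(F_*B\otimes L^{-1})=H^m(B\otimes L^{-r}),
\]
which contradicts \eqref{eq:nonv}.
\end{proof}

\begin{proposition}\label{prop:count}
Assume \eqref{eq:star}. There is a constant $C$ such that every invertible sheaf $\cL$ on $\hX$ satisfies
\[
h^0(\hX,\cL\otimes A^b)\les Cb^n\quad\text{for }b\gg0.
\]
\end{proposition}

Only the range of $b$ is allowed to depend on $\cL$.

\begin{proof}
Let $B$ be the pull-back of $\cL|_Y$ to $E$. We filter the sections by their order of vanishing along $Y$. Since $\cI^a/\cI^{a+1}=\pi_*M^a$, we get
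\begin{equation}\label{eq:filt}
h^0(\hX,\cL\otimes A^b)\les\sum_{a\ges0}h^0(E,B\otimes A^b\otimes M^a).
\end{equation}
The scheme $E$ has no embedded points, so $\cO_E$ injects into the product of its Artinian local rings at the generic points. A composition series of this product induces a finite filtration of $\cO_E$. Each quotient $\cQ_j$ is a coherent subsheaf of the constant sheaf $K(Z_j)$, where $Z_j$ is a reduced irreducible component of $E$.

Fix a very ample $H$ on $E$ such that $H\otimes A^{-1}$ and $H\otimes M^{-1}$ are globally generated. On every $Z_j$, the sheaves $\cO,A,M$ then embed into $H$. For $b\gg0$, the torsion-free, rank one sheaf $\cQ_j\otimes B$ embeds into $H^b|_{Z_j}$. For such $b$ and all $a$, we have
\begin{equation}\label{eq:comp}
h^0(E,B\otimes A^b\otimes M^a)\les\sum_jh^0(Z_j,M^a\otimes H^{2b}).
\end{equation}
The right-hand side no longer involves $\cL$.

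By \eqref{eq:star}, there is $c\ges1$ such that $H^{n-1}(Z_j,M^{-c}\otimes H^{-n-1})=0$ for all $j$. Lemma~\ref{lm:frob} says that no positive power of $L:=M^c\otimes H$ has a non-zero section on $Z_j$. There are two cases.
\begin{itemize}[leftmargin=5ex]
\item[--] If $a\ges2bc$, the $c$-th power of $M^a\otimes H^{2b}$ embeds into $L^a$ on $Z_j$. As $Z_j$ is integral, it follows that $H^0(Z_j,M^a\otimes H^{2b})=0$.
\item[--] If $a<2bc$, then $M^a\otimes H^{2b}$ embeds into $H^{2b(c+1)}$ on $Z_j$.
\end{itemize}
Together with \eqref{eq:filt} and \eqref{eq:comp}, this gives
\[
h^0(\hX,\cL\otimes A^b)\les2bc\sum_jh^0(Z_j,H^{2b(c+1)}).
\]
The right-hand side is $O(b^n)$, because $\dim Z_j=n-1$.
\end{proof}

\begin{theorem}[cf.~{\cite[Corollary 3.4]{Hal15}}]\label{thm:G2}
Suppose $Y$ is connected and \eqref{eq:star} holds, e.g.\ $\cN$ is $(\dim Y-1)$-ample. Then $Y$ is G2 in $X$.
\end{theorem}

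\begin{proof}
Let $f_1,\dots,f_r\in K(\hX)$ be linearly independent over $K(X)$, and take $\cL$ as in (F2). Ratios of sections of $A^b$ belong to $K(X)$, so the map
\[
H^0(X,A^b)^{\oplus r}\to H^0(\hX,\cL\otimes A^b),\qquad(t_1,\dots,t_r)\mapsto\sum_if_it_i,
\]
is injective. Therefore $r\cdot h^0(X,A^b)\les Cb^n$ for $b\gg0$. Letting $b\to\infty$, we find $r\les n!\,C$.
\end{proof}

\section*{\textbf{Part II:\quad Partially ample and movable subvarieties}}

\section{The G3 property}

The second half of the next proof is the usual link between formal sections and algebraic formal functions (cf.~\cite[Ch.~9, 10]{Bad}).

\begin{theorem}[cf.~{\cite[Theorem 8.1]{Hal15}}]\label{thm:G3}
Every $(\dim Y-1)$-ample lci subscheme $Y\subset X$ is connected and G3.
\end{theorem}

\begin{proof}
By hypothesis, $\cO_{\tX}(E)$ is $(n-2)$-ample. Fix $b\ges0$. Serre duality on $\tX$ shows that $H^i(\tX,A^b(-aE))=0$ for $i=0,1$ and $a\gg0$. Since $\pi_*\cO_{\tX}(-aE)=\cI^a$ for $a\gg0$, the groups $H^i(X,A^b\otimes\cI^a)$, $i=0,1$, inject into the previous ones and vanish too. Hence
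\begin{equation}\label{eq:lef}
H^0(X,A^b)=\varprojlim_aH^0(X,A^b\otimes\cO_X/\cI^a)=H^0(\hX,A^b).
\end{equation}
The case $b=0$ shows that $Y$ is connected. (So far we did not need $Y$ to be equidimensional; for a connected lci this is automatic.) By \ref{rmk:star}(ii) and \ref{thm:G2}, $Y$ is G2.

Thus any $f\in K(\hX)$ satisfies an equation
\[
t_0f^r+t_1f^{r-1}+\dots+t_r=0,\qquad t_i\in H^0(X,A^b),\ t_0\neq0,
\]
for some $b$. Multiplying by $t_0^{r-1}$, we see that $t_0f$ is integral over $\cO_{\hX}$ in every local trivialization of $A^b$. By (F1) and \eqref{eq:lef}, $t_0f\in H^0(X,A^b)$, so $f\in K(X)$.
\end{proof}

\subsection{Movable subvarieties}
We need three classical results.
\begin{itemize}[leftmargin=5ex]
\item[--] (Zariski, \cite[Ch.~VIII, \S13]{ZS}) The completed local rings of a normal variety are domains.
\item[--] (Purity, \cite[Exp.~X, 3.1]{SGA1}) For a finite surjective morphism from a normal to a smooth variety, the non-\'etale locus is empty or of pure codimension one.
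\item[--] (\cite[Corollary 4.18]{Deb}) A smooth, projective, rationally connected variety is algebraically simply connected: its connected finite \'etale covers are trivial.
\end{itemize}

\begin{assumption}
Let $S$ be a quasi-projective variety and $\cY\subset S\times X$ a flat family of closed subvarieties $Y_s\subset X$, subject to the conditions:
\begin{enumerate}[leftmargin=8ex]
\item[(M1)] the projection $\rho:\cY\to X$ is dominant;
\item[(M2)] each $Y_s$ meets each non-zero effective divisor of $X$;
\item[(M3)] the general fibre of $\rho$ is irreducible.
\end{enumerate}
\end{assumption}

Note that $\cY$ is irreducible, since $\cY\to S$ is open with irreducible fibres. The criterion below goes back to Chow and B\u{a}descu-Schneider (cf.~\cite[Ch.~13]{Bad}), and its first step is due to Gieseker \cite{Gie}. We include a complete proof.

\begin{theorem}[cf.~{\cite[Theorems 8.2, 8.3]{Hal15}, \cite[Theorem 3.1]{Hal26}}]\label{thm:mov}
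Let $X$ be algebraically simply connected, e.g.\ rationally connected, and assume {\rm(M1)--(M3)}. If a member $Y_o$ is G2, then it is G3.

This applies to every lci member whose normal bundle is $(\dim Y_o-1)$-ample, or whose co-normal bundle is not pseudo-effective.
\end{theorem}

\begin{proof}
The last claim follows from \ref{rmk:star} and \ref{thm:G2}. For the first, let $\hX$ be the completion along $Y_o$ and $f:X'\to X$ the normalization of $X$ in the finite extension $K(\hX)$. Let $R\subset X'$ be the locus where $f$ is not \'etale. It is enough to prove that $R$ is empty.
\smallskip

\noindent\emph{Claim 1.} Some connected component of $f^{-1}(Y_o)$ is disjoint from $R$.

By (F1), local sections of $f_*\cO_{X'}$ are regular functions on $\hX$. This defines an $X$-morphism $\sigma:\hX\to X'$. For a closed point $y\in Y_o$, the composition
\[
\hat\cO_{X,y}\to\hat\cO_{X',\sigma(y)}\to\hat\cO_{X,y}
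\]
is the identity. The second arrow is a surjection between $n$-dimensional domains, so both arrows are isomorphisms. Thus $\sigma|_{Y_o}$ is a section of $f^{-1}(Y_o)\to Y_o$ which lies in the \'etale locus of $f$. Its image is open and closed.
\smallskip

\noindent\emph{Claim 2.} $\cY':=\cY\times_XX'$ is irreducible.

Let $X''$ be the normalization of $X$ in a Galois closure of $K(X')/K(X)$, with group $\Gamma$, and put $\cY'':=\cY\times_XX''$. By (M3), the generic fibre of $\rho$ is geometrically irreducible, so the generic fibre of $\cY''\to X''$ is irreducible. Its closure is $\Gamma$-invariant, and surjects onto $\cY$ by (M1) and the finiteness of $\cY''\to\cY$. Since $\Gamma$ is transitive on the closed fibres of $\cY''\to\cY$, this closure is all of $\cY''$. So $\cY''$ is irreducible, and so is its image $\cY'$.
\smallskip

Now consider the Stein factorization $\cY'\to T\to S$. By Claim~2, $T$ is irreducible, of dimension $\dim S$. The image of $\cY\times_XR$ in $T$ is closed, and it omits a point by Claim~1. Its dimension is therefore less than $\dim S$, so it does not cover $S$. In other words, some $Y_s$ is disjoint from $f(R)$. By purity and (M2), $R$ is empty.
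\end{proof}

\section{Examples}

\subsection{Diagonals of almost homogeneous varieties}
Let a linear algebraic group $G$ act on $X$ with an open orbit $O$, and $\dim X\ges1$. The identity component is still transitive on $O$, so we may assume that $G$ is connected.

\begin{corollary}[cf.~{\cite[Corollary 10.5]{Hal15}}]\label{cor:diag}
If $\codim(X\sm O)\ges2$, then the diagonal is G3 in $X\times X$.
\end{corollary}

\begin{proof}
Connected linear groups are rational varieties, so there is a dominant rational map $\varphi:\PP^N\dashrightarrow X$. In particular, $X$ and $X\times X$ are rationally connected.

The map $\varphi$ is defined away from codimension two. For a line bundle $B$ on $X$, write $\varphi^*B=\cO(e)$. Pulling back gives an injection
\[
H^0(X,\Sym^a\Omega_X\otimes B)\hookrightarrow H^0(\PP^N,\Sym^a\Omega_{\PP^N}\otimes\cO(e)).
\]
The target vanishes for $a>e$, because $\Omega_{\PP^N}\subset\cO(-1)^{\oplus(N+1)}$. By Serre duality, the normal bundle $\Omega_X^\vee$ of the diagonal is $(n-1)$-ample. We also obtain $H^0(\Omega_X)=0$, hence $H^1(\cO_X)=0$ by Hodge symmetry.

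The diagonal belongs to the family of graphs $Y_g:=\{(x,gx)\mid x\in X\}$, $g\in G$. By Theorem~\ref{thm:mov}, it remains to verify (M1)--(M3).

By purity, $O$ is algebraically simply connected. For $x\in O$ with stabilizer $G_x$, the \'etale cover $G/G_x^\circ\to O$ is therefore trivial, so $G_x$ is connected. The fibre of $\rho$ over $(x,x')\in O\times O$ is a coset of $G_x$. This proves (M1) and (M3).

Let $D$ be an effective divisor on $X\times X$. As $H^1(\cO_X)=0$, we have $\cO(D)=B_1\boxtimes B_2$ (cf.~\cite[Ex.~III.12.6]{Har77}), and both factors have non-zero sections. If $D$ avoids $Y_g$, then $B_1\otimes g^*B_2$ is trivial. Hence $B_1,B_2$ are trivial and $D=0$. This proves (M2).
\end{proof}

\subsection{The irreducibility condition is needed}
Theorems 8.2 and 8.3 of \cite{Hal15} assume only (M1) and (M2). The following example contradicts both. It modifies Hartshorne's construction \cite[p.~199]{Har70}, by using an \'etale map which is not finite.

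\begin{proposition}\label{prop:counter}
The rationally connected sixfold $X=\Hilb^3(\PP^2)$ carries a flat family of smooth irreducible curves with ample normal bundle which satisfies {\rm(M1)} and {\rm(M2)}, and has no G3 member.
\end{proposition}

\begin{proof}
Both $X$ and $W:=\Hilb^2(\PP^2)\times\PP^2$ are smooth projective sixfolds \cite{Fog}, and $X$ is rationally dominated by $(\PP^2)^3$. Consider
\[
U:=\{(\xi,x)\in W\mid x\notin\xi\},\qquad u:U\to X,\quad(\xi,x)\mapsto\xi\sqcup\{x\}.
\]
The map $u$ has degree three. It is \'etale, since the two parts of a disjoint union deform independently. The set $W\sm U$ is $4$-dimensional. So is $X\sm u(U)$, which consists of the subschemes supported at one point.

Embed $W$ in a projective space, and let $C_s$ be its intersection with a general $5$-tuple $s$ of hyperplanes. This is a smooth irreducible curve contained in $U$, with normal bundle $\cO(1)^{\oplus5}$. The pairs $w\neq w'$ with $u(w)=u(w')$ depend on six parameters, while passing through two distinct points imposes ten conditions on $s$. Hence, for $s$ in a dense open set $S$, the map $u$ is injective on $C_s$. The universal curve over $S$ then maps to $S\times X$ properly, injectively and without ramification, so it is embedded. We obtain a flat family $Y_s:=u(C_s)\cong C_s$, which satisfies (M1). The normal bundle of $Y_s$ is $\cO(1)^{\oplus5}$; it is ample, and its dual is not pseudo-effective.

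Any prime divisor $D\subset X$ meets $u(U)$. So the closure of $u^{-1}(D)$ is a non-zero divisor on $W$, and it meets $C_s\subset U$. Thus $D$ meets $Y_s$, which is (M2).

Finally, the \'etale map $u$ identifies the completion of $W$ along $C_s$ with the completion $\hX$ of $X$ along $Y_s$. Therefore $K(\hX)$ contains $K(W)$, which has degree three over $K(X)$.
\end{proof}

\end{document}
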